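\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ass}[equation]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\tN}{\tilde{N}}
\newcommand{\td}{\tilde{\delta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
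\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the nontangential maximal function estimates for the elliptic mixed boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the mixed boundary value problem for a divergence form elliptic operator with bounded measurable coefficients on a Lipschitz domain. Dong and Ulmer showed that it is solvable for data in $L^q$ and in Hardy spaces, with nontangential estimates of the gradient, once the pure regularity and Neumann problems are solvable. We give a shorter proof. A barrier argument bounds the conormal derivative on the Dirichlet part, after which the solution can be treated as a solution of the pure Neumann problem. Uniqueness follows from Green's identity with a boundary cut-off, and needs neither the DKP condition nor the assumption on the size of the interface.
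\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. Its boundary is split as $\pO=\overline\cD\cup\cN$, where $\cD\neq\emptyset$ and $\cN$ are disjoint and relatively open, and $\Lambda:=\overline\cD\cap\overline\cN$ is the interface. Let $L=\mathrm{div}(A\nabla\cdot)$, where $A$ is a real, measurable, possibly nonsymmetric matrix with $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\lambda^{-1}$ for some $\lambda>0$. The mixed problem is
\begin{equation}\label{eq:mixed}
\begin{cases}
Lu=0&\text{in }\Omega,\\
A\nabla u\cdot\nu=g_\cN&\text{on }\cN,\\
u=g_\cD&\text{on }\cD,
\end{cases}
\end{equation}
and one wants to control the averaged nontangential maximal function $\tN(\nabla u)$ by the data.

For the Laplacian, this question appears in Kenig's list of problems \cite[3.2.15]{Ken94}. Brown \cite{Bro94} obtained $L^2$ estimates for a special class of domains. Ott and Brown \cite{OB13}, and then Taylor, Ott, and Brown \cite{TOB13}, treated general Lipschitz domains for exponents close to $1$. Explicit ranges of exponents were found by Brown and Croyle \cite{BC21} and by Dong and Li \cite{DL20}. Dong and Ulmer \cite{DU26} extended the theory to variable coefficients, assuming that the pure regularity problem $(R)_p$ and the pure Neumann problem $(N)_p$ are solvable.

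The proof in \cite{DU26} follows the scheme developed for the Laplacian. It localizes the nontangential estimates for both pure problems, combines them near $\Lambda$, treats atoms, and reaches $L^q$ through a real variable theorem of Shen \cite{She07}. For uniqueness, the solution is translated into the domain, and the Dahlberg--Kenig--Pipher (DKP) condition on $\nabla A$ controls the resulting error.
\medskip

We give a shorter proof of their main theorem, in the following form. The geometric assumptions are in Section \ref{sec:geometry} and the function spaces are in Section \ref{sec:def}.

\begin{thm}\label{thm:main}
Let $\cD$ satisfy Assumption \ref{ass:cork}, and let $p_0>2$ be an exponent for which the reverse H\"older inequality \eqref{eq:RH} holds. In (a) and (b), suppose that $(R)_p$ and $(N)_p$ are solvable for some $1<p<\infty$.
\begin{enumerate}[(a)]
\item ($L^1$ existence) Let Assumption \ref{ass:eps} hold with $\eps_0<\frac{p_0-2}{p_0-1}$. For $g_\cN\in\cH^1(\cN)$ and $g_\cD\in\dot{HS}^1(\cD)$, problem \eqref{eq:mixed} has a solution with
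\[\|\tN(\nabla u)\|_{L^1(\pO)}\lesssim\|g_\cN\|_{\cH^1(\cN)}+\|g_\cD\|_{\dot{HS}^1(\cD)}.\]
\item ($L^q$ existence) Let $1<q<\min\{p,p_0/2\}$, and let Assumption \ref{ass:eps} hold with $\eps_0<\frac{p_0-2q}{p_0-q}$. For $g_\cN\in L^q(\cN)$ and $g_\cD\in\dot L^q_1(\cD)$, problem \eqref{eq:mixed} has a solution with
\[\|\tN(\nabla u)\|_{L^q(\pO)}\lesssim\|g_\cN\|_{L^q(\cN)}+\|g_\cD\|_{\dot L^q_1(\cD)}.\]
\item ($L^1$ uniqueness) The only solution of \eqref{eq:mixed} with $g_\cN=0$, $g_\cD=0$, and $\tN(\nabla u)\in L^1(\pO)$ is $u=0$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are those of \cite{DU26}, with the thresholds for $\eps_0$ that their proof gives. Part (c) is stronger: in \cite{DU26} it also requires the DKP condition, Assumption \ref{ass:eps}, and the solvability of the pure problems.
\medskip

Our starting point is that a solution of \eqref{eq:mixed} also solves the pure Neumann problem whose datum is its own conormal derivative. So it suffices to estimate the conormal derivative on $\cD$, and there the maximum principle is available. Comparison with one barrier gives a local estimate. This in turn bounds solutions of the adjoint mixed problem pointwise by the Hardy--Littlewood maximal function of their Dirichlet data (Proposition \ref{prop:max}), and the $L^q$ estimate follows by duality. We do not need Shen's theorem, tent space duality, the Poisson--Dirichlet problem, or local nontangential estimates near $\overline\cD$. For uniqueness we translate nothing, so the regularity of $A$ plays no role.

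Apart from standard facts on function spaces and elliptic equations, we use the De Giorgi estimates for mixed boundary conditions, the inequality that defines $p_0$, and results of Feneuil and Li \cite{FL24} on the pure Neumann problem. All three are also inputs to \cite{DU26}.

Several steps adapt known ideas. The Whitney summation against the reverse H\"older inequality and the duality approach to uniqueness come from \cite{OB13,TOB13}. The proof of Lemma \ref{lem:decay} is the duality argument used for atoms in \cite{DU26}. The barrier and the maximal function bound are modeled on the classical treatment of elliptic measure \cite{Dah77,KP93}. Lemma \ref{lem:sign} is a form of Kato's inequality.
\medskip

If the Lipschitz constant of $\Omega$ and the Carleson norm of the measure $\delta(X)^{-1}(\osc_{B_{\delta(X)/2}(X)}A)^2\,dX$ are small in terms of $p$, then $(R)_p$ and $(N)_p$ are solvable \cite{DPR17}. For these operators Theorem \ref{thm:main} gives both existence and uniqueness, with no condition on $\nabla A$.
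\medskip

Sections \ref{sec:geometry} and \ref{sec:def} contain the assumptions and definitions, and Section \ref{sec:prelim} collects properties of solutions. The local estimates for the conormal derivative are in Section \ref{sec:local}. We prove existence in Section \ref{sec:existence} and uniqueness in Section \ref{sec:unique}.

\section{Geometry of the domain and the interface}\label{sec:geometry}

We write $\delta(X)=\dist(X,\pO)$, $\td(X)=\dist(X,\Lambda)$, $\Delta_r(x)=\pO\cap B_r(x)$, and $T_r(x)=\Omega\cap B_r(x)$. Surface measure is $\sigma$, and $\|\cdot\|_q$ is the norm of $L^q(\pO)$. Radii never exceed a fixed multiple of $\diam\Omega$. Implicit constants may depend on $\Omega$, $\cD$, $\lambda$, the exponents, and the constants in the hypotheses.

\begin{ass}[Corkscrew condition]\label{ass:cork}
There are $R_0,M>0$ such that, for $x\in\cD$ and $0<r<R_0$, the set $\cD\cap\Delta_r(x)$ contains some $\Delta_{r/M}(y)$ with $y\in\cD$.
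\end{ass}

\begin{ass}[$\eps_0$]\label{ass:eps}
For $0<\theta<2-\eps_0$, $x\in\Lambda$, and $0<r<R_0$, we have $\fint_{T_r(x)}\td^{-\theta}\lesssim r^{-\theta}$. Here $\eps_0\ge0$.
\end{ass}

This is the only part of the corresponding assumption in \cite{DU26} that we need. By enlarging or covering balls, it gives
\begin{equation}\label{eq:eps}
\fint_{T_{2r}(x)}\min\{\td,r\}^{-\theta}\lesssim r^{-\theta}\qquad\text{for all }x\in\pO\text{ and all radii }r.
\end{equation}

By Assumption \ref{ass:cork}, the set $\overline\cD\setminus\cD$ has no points of density. Hence it is $\sigma$-null, and so is its subset $\Lambda$. Also, nearby points of $\pO$ are joined in $\pO$ by a path of length comparable to their distance, and a path from $\overline\cD$ to $\cN$ meets $\Lambda$. Therefore
\begin{equation}\label{eq:dist}
\min\{\td(y),\diam\Omega\}\lesssim\dist(y,\cN)\qquad\text{for }y\in\overline\cD.
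\end{equation}

\section{Definitions}\label{sec:def}

For $x\in\pO$ and $\alpha>1$, set $\Gamma(x)=\{Y\in\Omega:|Y-x|<\alpha\delta(Y)\}$ and
\[\tN(F)(x)=\sup_{Y\in\Gamma(x)}\Big(\fint_{B_{\delta(Y)/2}(Y)}|F|^2\Big)^{1/2}.\]
Different apertures give comparable $L^q$ norms, so we fix a large $\alpha$. Fubini's theorem, applied over cones, yields
\begin{equation}\label{eq:strip}
\int_{\{\delta<\eps\}}|F||\phi|\,dX\lesssim\eps\int_{\pO}\tN(F)(x)\sup_{B_{\alpha\eps}(x)}|\phi|\,d\sigma(x).
\end{equation}

\subsection{Attainment of the boundary data}

Put $\cE(u,\phi)=\int_\Omega A\nabla u\cdot\nabla\phi$. For brevity we call the weak conormal derivative the flux.

\begin{defin}
Let $U\subset\R^n$ be open. A function $u\in W^{1,1}(\Omega)$ has \emph{flux} $h\in L^1_{\rm loc}(\pO\cap U)$ in $U$ if
\begin{equation}\label{eq:flux}
\cE(u,\phi)=\int_{\pO}h\phi\,d\sigma
\end{equation}
for all Lipschitz $\phi$ with compact support in $U$. If $U=\R^n$, we write $h=\partial_\nu u$.
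\end{defin}

A partition of unity shows that this notion is local. Taking $\phi=1$ gives $\int_{\pO}\partial_\nu u=0$. If $u\in W^{1,2}(\Omega)$ and $h=\partial_\nu u$, then truncation and approximation extend \eqref{eq:flux} to all $\phi\in W^{1,2}(\Omega)$ with bounded trace.

\begin{lemma}\label{lem:flux}
If $u\in W^{1,2}_{\rm loc}(\Omega)$, $Lu=0$, and $\tN(\nabla u)\in L^1(\pO)$, then $u\in W^{1,1}(\Omega)$, the flux $\partial_\nu u$ exists, and $|\partial_\nu u|\lesssim\tN(\nabla u)$.
\end{lemma}

\begin{proof}
By \eqref{eq:strip}, $\nabla u\in L^1(\Omega)$. Let $\chi=\min\{1,(2-\delta/\eps)^+\}$. For Lipschitz $\phi$, the equation gives
\[|\cE(u,\phi)|=|\cE(u,\chi\phi)|\lesssim\int_{\{\delta<2\eps\}}|\nabla u|\big(|\nabla\phi|+\eps^{-1}|\phi|\big).\]
Letting $\eps\to0$ and using \eqref{eq:strip}, we get $|\cE(u,\phi)|\lesssim\int_{\pO}\tN(\nabla u)|\phi|$. The Riesz representation theorem finishes the proof.
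\end{proof}

A \emph{solution of \eqref{eq:mixed}} is a function $u$ as in Lemma \ref{lem:flux} with trace $g_\cD$ a.e.\ on $\cD$ and with $\partial_\nu u=g_\cN$ a.e.\ on $\cN$.

\begin{rem}
This agrees with the formulation by limits in \cite{DU26}. First, the trace of such a $u$ is a.e.\ its nontangential limit (cf.\ \cite[Theorem 3.1]{KP93}). Next, in a graph chart put $F^t(X)=\fint_{B_{ct}(X+te_n)}F$, with $c$ small enough that these balls approach $\pO$ nontangentially. The field $(A\nabla u)^t$ is continuous and divergence free up to the boundary. So for smooth $\phi$ supported in the chart,
\[\int_{\pO}(A\nabla u)^t\cdot\nu\,\phi\,d\sigma=\int_\Omega(A\nabla u)^t\cdot\nabla\phi\longrightarrow\cE(u,\phi)\qquad\text{as }t\to0.\]
Finally, on the boundary $u^t\to u$ in $L^1$ and $|\nabla u^t|\lesssim\tN(\nabla u)$. Hence the tangential derivatives of $u^t$ converge weakly to those of the trace.
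\end{rem}

\subsection{The spaces of boundary data}

A function $G\ge0$ is a \emph{Haj\l asz gradient} of $f:\pO\to\R$ if $|f(x)-f(y)|\le|x-y|(G(x)+G(y))$ for $x,y$ outside a null set. The seminorm of $\dot L^q_1(\pO)$ is $\inf_G\|G\|_q$. Lipschitz functions are dense for the norm $\|f\|_q+\|f\|_{\dot L^q_1}$ \cite{Haj96}. Note that
\begin{equation}\label{eq:lipgrad}
\Lip(f)\,1_{\{f\ne0\}}\text{ is a Haj\l asz gradient of every Lipschitz }f.
\end{equation}
The space $\dot L^q_1(\cD)$ consists of the restrictions to $\cD$, with the quotient seminorm. Since $\sigma(\cD\cap\Delta_r(x))\gtrsim r^{n-1}$ for $x\in\overline\cD$, the extension theorem of \cite{HKT08} shows that defining it intrinsically on $\cD$ gives the same space.

Let $x\in\pO$. An \emph{$\cH^1(\cN)$ atom} on $B_r(x)$ is a function $g$ supported in $\cN\cap\Delta_r(x)$ with $|g|\le r^{1-n}$, and with $\int g=0$ if $\Delta_r(x)\subset\cN$. An \emph{$\dot{HS}^1(\cD)$ atom} is the restriction to $\cD$ of an $r^{1-n}$-Lipschitz function on $\R^n$ supported in $B_r(x)$. The two spaces consist of the sums $\sum b_ja_j$ of atoms, normed by $\inf\sum|b_j|$. Up to constants, these atoms include those of \cite{DU26}. The case $\cN=\pO$ defines $\cH^1(\pO)$. By \cite[Theorem A]{CW77}, for $q>1$,
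\begin{equation}\label{eq:CW}
\|a\|_{\cH^1(\pO)}\lesssim r^{(n-1)/q'}\|a\|_q\quad\text{if $a$ is supported in $\Delta_r(x)$ and }\textstyle\int a=0.
\end{equation}

\subsection{The pure regularity and Neumann problems}

For Lipschitz $f$, let $w_f\in W^{1,2}(\Omega)$ solve $Lw_f=0$ with trace $f$ on all of $\pO$. Of the hypotheses $(R)_p$ and $(N)_p$ we use only the following estimates:
\begin{align*}
(R)_p:\quad&\|\tN(\nabla w_f)\|_p\lesssim\|f\|_{\dot L^p_1(\pO)}&&\text{for Lipschitz }f,\\
(N)_p:\quad&\|\tN(\nabla u)\|_p\lesssim\|\partial_\nu u\|_p&&\text{for }u\in W^{1,2}(\Omega)\text{ with }\partial_\nu u\in C^\infty(\R^n)|_{\pO}.
\end{align*}

The next result is contained in \cite[Propositions 1.6 and 1.18, Theorem 1.19, Corollary 1.22]{FL24}. It is proved there for $n\ge2$, nonsymmetric $A$, and a class of domains that includes the bounded Lipschitz domains.

\begin{thm}[Feneuil--Li]\label{thm:FL}
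Suppose $(R)_p$ and $(N)_p$. Then $(N)_q$ holds for $1<q\le p$. Moreover, if $x\in\pO$ and $u\in W^{1,2}(\Omega)$ has zero flux in $B_{2r}(x)$, then
\begin{equation}\label{eq:loc}
\|\tN(1_{B_r(x)}\nabla u)\|_p\lesssim r^{(n-1)/p}\Big(\fint_{T_{2r}(x)}|\nabla u|^2\Big)^{1/2}.
\end{equation}
\end{thm}

\section{Preliminaries on solutions}\label{sec:prelim}

In this section we allow $\cD=\emptyset$. In that case Neumann data must have mean zero, and solutions are determined up to constants.

Let $V$ be the space of functions in $W^{1,2}(\Omega)$ whose trace vanishes on $\cD$. The Lax--Milgram theorem provides two kinds of solutions. For $g\in L^\infty(\cN)$ and Lipschitz $f$ on $\R^n$, the \emph{energy solution with data $(g,f)$} is the $u\in f+V$ with
\[\cE(u,\phi)=\int_\cN g\phi\,d\sigma\qquad\text{for all }\phi\in V.\]
For $F\in L^2(\Omega;\R^n)$, we let $v_F\in V$ be given by
\[\cE(\phi,v_F)=\int_\Omega F\cdot\nabla\phi\qquad\text{for all }\phi\in V,\]
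so that $\|\nabla v_F\|_{L^2(\Omega)}\lesssim\|F\|_{L^2(\Omega)}$.

We call $u\in W^{1,2}(\Omega)$ \emph{homogeneous} in a ball $B$ if $u=0$ on $\cD\cap B$ and $\cE(u,\phi)=0$ for all $\phi\in V$ supported in $B$. With $\cE(\phi,u)$ in place of $\cE(u,\phi)$, we say \emph{$L^*$-homogeneous}. Thus $v_F$ is $L^*$-homogeneous in every ball on which $F=0$.

\begin{prop}[Standard estimates]\label{prop:standard}
There are $K\ge2$, $\beta\in(0,1)$, and $p_0>2$ with the following properties.
\begin{enumerate}[(i)]
\item Let $x\in\pO$, and let $w\in W^{1,1}(\Omega)$ vanish on $\cD$. Put $c=0$ if $B_r(x)$ meets $\cD$, and $c=\fint_{T_r(x)}w$ otherwise. Then
\begin{equation}\label{eq:P}
|w(X)-c|\lesssim\int_{T_{Kr}(x)}\frac{|\nabla w(Y)|}{|X-Y|^{n-1}}\,dY\qquad\text{for a.e.\ }X\in T_r(x).
\end{equation}
\item Let $x\in\overline\Omega$, and let $v$ be homogeneous or $L^*$-homogeneous in $B_R(x)$. Then $v$ is continuous on $\overline\Omega\cap B_R(x)$, and for $r\le R/K$,
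\begin{equation}\label{eq:DG}
\frac1r\osc_{T_r(x)}v+\fint_{T_r(x)}|\nabla v|\lesssim\Big(\frac rR\Big)^{\beta-1}\fint_{T_R(x)}|\nabla v|.
\end{equation}
\item If $x\in\pO$ and $u$ is homogeneous in $B_{Kr}(x)$, then
\begin{equation}\label{eq:RH}
\Big(\fint_{T_r(x)}|\nabla u|^{p_0}\Big)^{1/p_0}\lesssim\fint_{T_{Kr}(x)}|\nabla u|.
\end{equation}
\end{enumerate}
\end{prop}

After flattening the boundary, (i) is \cite[Lemma 7.16]{GT01} together with the trace inequality and Assumption \ref{ass:cork}. Part (ii) combines (i) and Caccioppoli's inequality with the De Giorgi--Moser estimates for mixed boundary conditions. These are in \cite[Section 3]{TOB13}, whose proofs do not need the symmetry of $A$; see also \cite{ER15}. Part (iii) follows from Gehring's lemma as in \cite{OB13}. It is the case of zero data of the inequality that defines $p_0$ in \cite{DU26}, so their exponent is admissible here.

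\begin{lemma}[Sign of the flux]\label{lem:sign}
Let $U\subset\R^n$ be open, and let $z\in W^{1,2}(\Omega)$ satisfy $Lz=0$ and $z\ge0$ in $\Omega\cap U$.
\begin{enumerate}[(i)]
\item If $z=0$ on $\pO\cap U$, then $\cE(z,\phi)\le0$ for all Lipschitz $\phi\ge0$ with compact support in $U$.
\item If $\partial_\nu z$ exists, then $\partial_\nu z\le0$ a.e.\ on $\{z=0\}\cap\pO\cap U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi$ as in (i), put $\phi_\tau=\phi\,(1-z/\tau)^+$. By ellipticity,
\[\cE(z,\phi_\tau)\le\int_{\{0<z<\tau\}}|A\nabla z||\nabla\phi|\longrightarrow0\qquad\text{as }\tau\to0.\]
In case (i), $\phi_\tau-\phi\in W^{1,2}_0(\Omega\cap U)$, so the left side equals $\cE(z,\phi)$. In case (ii), it tends to $\int_{\{z=0\}}\phi\,\partial_\nu z\,d\sigma$.
\end{proof}

\begin{lemma}[Decay]\label{lem:decay}
Let $x\in\pO$, and let $u$ be the energy solution with data $(g,f)$ supported in $B_r(x)$. Suppose that $\int_\cN g=0$ or that $\dist(x,\cD)\le4Kr$. Put $m=\|g\|_1+r^{n-1}\Lip(f)$. Then
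\[\|\nabla u\|_{L^2(\Omega\setminus B_R(x))}\lesssim m\,(r/R)^\beta R^{1-n/2}\qquad\text{for }R\ge Kr.\]
\end{lemma}

\begin{proof}
Let $F$ have $L^2$ norm $1$ and vanish on $B_R(x)$. Put $v=v_F$ and $\omega=(r/R)^\beta R^{1-n/2}$. Since $u-f\in V$,
\[\int_\Omega F\cdot\nabla u=\cE(u-f,v)=\int_\cN gv\,d\sigma-\cE(f,v).\]
By \eqref{eq:DG} we have $\osc_{T_r(x)}v+r\fint_{T_r(x)}|\nabla v|\lesssim\omega$. This bounds the right side by $Cm\omega$ when $\int g=0$. In the other case we also need $\fint_{T_r(x)}|v|\lesssim\omega$. Applying \eqref{eq:P} on $B_{5Kr}(x)$ gives
\[\fint_{T_r(x)}|v|\lesssim r\fint_{T_{5K^2r}(x)}|\nabla v|\lesssim\omega.\]
The last step follows from \eqref{eq:DG} if $5K^3r\le R$, and from $\|\nabla v\|_{L^2(\Omega)}\lesssim1$ otherwise.
\end{proof}

\subsection{Two estimates for the pure problems}

Both statements below are known in many settings \cite{KP93,DK12,HS25}. We include proofs in order to cover every dimension and nonsymmetric $A$.

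\begin{prop}\label{prop:DtN}
Suppose $(R)_p$. Then $\|\partial_\nu w_f\|_q\lesssim\|f\|_{\dot L^q_1(\pO)}$ for Lipschitz $f$ and $1<q\le p$.
\end{prop}

\begin{proof}
Write $Df=\partial_\nu w_f$. The case $q=p$ is Lemma \ref{lem:flux} and $(R)_p$. If $f\ge0$, then $Df\le0$ on $\{f=0\}$ by Lemma \ref{lem:sign}. As $\int Df=0$, H\"older's inequality, the case $q=p$, and \eqref{eq:lipgrad} give
\begin{equation}\label{eq:D1}
\|Df\|_1\le2\int_{\{f\ne0\}}|Df|\lesssim\Lip(f)\,\sigma(\{f\ne0\}).
\end{equation}
By writing $f=f^+-f^-$, we get $\|Df\|_1\lesssim\Lip(f)\sigma(\{f\ne0\})$ for all Lipschitz $f$.

We now interpolate by Lipschitz truncation, as in \cite{Haj96,Bad09}. Let $G$ be a Haj\l asz gradient of $f$. Setting $G=\Lip(f)$ on the exceptional set and truncating at $\Lip(f)$, we may assume that $G$ is bounded and that its defining inequality holds everywhere. Let $f_t$ be a $2t$-Lipschitz extension of $f|_{\{G\le t\}}$. Then $2\min\{G,t\}$ is a Haj\l asz gradient of $f_t$. Also $f-f_t=\sum_{k\ge0}(f_{2^{k+1}t}-f_{2^kt})$, a finite sum whose $k$th term is $6\cdot2^kt$-Lipschitz and vanishes on $\{G\le2^kt\}$. The case $q=p$ and \eqref{eq:D1} therefore give
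\[\sigma(\{|Df|>2t\})\le\frac{\|Df_t\|_p^p}{t^p}+\frac{\|D(f-f_t)\|_1}{t}\lesssim\frac1{t^p}\int_{\pO}\min\{G,t\}^p+\frac1t\int_{\{G>t\}}G.\]
For $1<q<p$, multiplying by $t^{q-1}$ and integrating in $t$ yields $\|Df\|_q\lesssim\|G\|_q$.
\end{proof}

\begin{prop}\label{prop:N}
Suppose $(R)_p$ and $(N)_p$. If $u\in W^{1,2}(\Omega)$ has flux $h=\partial_\nu u$, then
\[\|\tN(\nabla u)\|_q\lesssim\|h\|_q\quad(1<q\le p),\qquad\|\tN(\nabla u)\|_1\lesssim\|h\|_{\cH^1(\pO)}.\]
\end{prop}

\begin{proof}
Take $\cD=\emptyset$. If $F$ has compact support in $\Omega$, then $v_F$ is continuous on $\pO$, and $\int_\Omega F\cdot\nabla u=\int_{\pO}hv_F$. So $L^1$ convergence of fluxes implies weak $L^2_{\rm loc}$ convergence of gradients, and under this convergence $\|\tN(\cdot)\|_q$ is lower semicontinuous. Hence the first estimate follows from Theorem \ref{thm:FL}, and for the second we may assume that $h$ is an atom on $B_r(x)$.

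If $E\subset B_R(x)$, then $\tN(1_E\nabla u)$ is supported in $\Delta_{CR}(x)$. Thus
\[\|\tN(1_{B_{2Kr}(x)}\nabla u)\|_1\lesssim r^{(n-1)/p'}\|h\|_p\lesssim1.\]
For $R=2^kKr$ with $k\ge1$, cover $T_{2R}(x)\setminus B_R(x)$ by boundedly many balls $B$ of radius comparable to $R$, such that $2B$ misses $B_{R/2}(x)$ and either $B$ is centered on $\pO$ or $2B\subset\Omega$. Then
\[\|\tN(1_B\nabla u)\|_1\lesssim R^{n-1}\Big(\fint_{\Omega\cap2B}|\nabla u|^2\Big)^{1/2}\lesssim2^{-k\beta}.\]
The first inequality follows from \eqref{eq:loc} for boundary balls and is immediate for interior balls. The second is Lemma \ref{lem:decay}. Now sum over $B$ and $k$.
\end{proof}

\section{Local estimates for the conormal derivative}\label{sec:local}

In this section and the next, we assume $(R)_p$ and Assumption \ref{ass:eps}, and $s$ denotes an exponent with
\begin{equation}\label{eq:s}
1<s<\min\{p,p_0/2\},\qquad\eps_0<\frac{p_0-2s}{p_0-s}.
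\end{equation}
We begin with small balls that see only the Dirichlet condition.

\begin{lemma}\label{lem:barrier}
Let $y\in\pO$, and let $t>0$ be small in terms of $\Omega$. Suppose that $B_{4Kt}(y)$ misses $\cN$ and that $u$ is homogeneous in this ball. Then $u$ has a flux $h$ in $B_t(y)$, and
\[\Big(\fint_{\Delta_t(y)}|h|^p\Big)^{1/p}\lesssim\fint_{T_{4Kt}(y)}|\nabla u|.\]
\end{lemma}

\begin{proof}
All balls are centered at $y$. Since $u(y)=0$, \eqref{eq:DG} gives $\mu:=\sup_{T_{4t}}|u|\lesssim t\fint_{T_{4Kt}}|\nabla u|$. Let $w=w_\psi$ with $\psi(X)=\min\{1,(|X-y|/t-1)^+\}$. Then $0\le w\le1$. By Lemma \ref{lem:flux}, $(R)_p$, and \eqref{eq:lipgrad} for $1-\psi$,
\[\|\partial_\nu w\|_p\lesssim t^{(n-1)/p-1}.\]

Outside $\Omega$, extend $w$ by $1$ and $A$ by the identity. Lemma \ref{lem:sign}(i), applied to $1-w$, shows that $w$ is a nonnegative supersolution in $\R^n\setminus\overline{B_{2t}}$. By the exterior cone property, $w=1$ on a fixed fraction of $B_{4t}\setminus B_{3t}$. The weak Harnack inequality \cite[Theorem 8.18]{GT01}, applied along boundedly many balls in $B_{5t}\setminus\overline{B_{2t}}$, gives $w\ge c>0$ on $\Omega\cap\partial B_{3t}$.

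By the maximum principle, the two solutions $(\mu/c)w\pm u$ are nonnegative in $T_{3t}$. Both vanish on $\Delta_t$. So for Lipschitz $\phi\ge0$ with compact support in $B_t$, Lemma \ref{lem:sign}(i) yields
\[|\cE(u,\phi)|\le-\frac\mu c\,\cE(w,\phi)\le\frac\mu c\int_{\pO}|\partial_\nu w|\,\phi\,d\sigma.\]
Hence $u$ has a flux $h$ in $B_t$ with $|h|\le(\mu/c)|\partial_\nu w|$.
\end{proof}

The next lemma allows the ball to meet the interface. It is the only place where Assumption \ref{ass:eps} and the exponent $p_0$ are used.

\begin{lemma}\label{lem:mixed}
Let $x\in\pO$, and let $u$ be homogeneous in $B_{2Kr}(x)$. Then $u$ has a flux $h$ in $B_r(x)$, which vanishes on $\cN$ and satisfies
\[\Big(\fint_{\Delta_r(x)}|h|^s\Big)^{1/s}\lesssim\fint_{T_{2Kr}(x)}|\nabla u|.\]
\end{lemma}

\begin{proof}
Put $d=\min\{\td,r\}$ and $\theta=p_0/(p_0-s)$. By \eqref{eq:s}, $\theta<2-\eps_0$. H\"older's inequality, \eqref{eq:RH}, and \eqref{eq:eps} give
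\begin{equation}\label{eq:weighted}
\begin{split}
\int_{T_{2r}(x)}\frac{|\nabla u|^s}d&\lesssim r^n\Big(\fint_{T_{2r}(x)}|\nabla u|^{p_0}\Big)^{s/p_0}\Big(\fint_{T_{2r}(x)}d^{-\theta}\Big)^{1/\theta}\\
&\lesssim r^{n-1}\Big(\fint_{T_{2Kr}(x)}|\nabla u|\Big)^s.
\end{split}
\end{equation}

Cover $(\overline\cD\setminus\Lambda)\cap B_r(x)$ by balls $B_{t_i}(y_i)$ centered in this set, with $t_i=\kappa d(y_i)$ and with the balls $B_{t_i/5}(y_i)$ disjoint. For a small constant $\kappa$, the enlarged balls $B_{4Kt_i}(y_i)$ lie in $B_{2r}(x)$ and miss $\cN$, by \eqref{eq:dist}. On each of them $d\approx t_i$, so they have bounded overlap. Away from $\overline\cD$, the flux of $u$ is zero by homogeneity. By Lemma \ref{lem:barrier}, $u$ therefore has a flux $h$ in $B_r(x)\setminus\Lambda$, and
\[\int_{\Delta_r(x)}|h|^s\lesssim\sum_it_i^{n-1}\fint_{T_{4Kt_i}(y_i)}|\nabla u|^s\lesssim\int_{T_{2r}(x)}\frac{|\nabla u|^s}d.\]
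Together with \eqref{eq:weighted}, this is the desired bound.

It remains to check that no flux is carried by $\Lambda$. Let $\phi$ be Lipschitz with compact support in $B_r(x)$, and let $\zeta_\tau=\min\{1,(\td/\tau-1)^+\}$. Then $\cE(u,\zeta_\tau\phi)=\int h\zeta_\tau\phi$. We have $|\nabla u||\nabla\zeta_\tau|\le2(1+|\nabla u|^s)/d$, which is integrable on $T_r(x)$. As $\tau\to0$, dominated convergence gives $\cE(u,\phi)=\int h\phi$.
\end{proof}

Given $x$ and $r$, write $r_k=2^kKr$ and $\Sigma_k=\Delta_{r_{k+1}}(x)\setminus\Delta_{r_k}(x)$.

\begin{cor}\label{cor:tail}
In the setting of Lemma \ref{lem:decay}, $u$ has a flux $h$ outside $\overline{B_r(x)}$, which vanishes on $\cN$ and satisfies
\[\|h\|_{L^s(\Sigma_k)}\lesssim m\,2^{-k\beta}r_k^{-(n-1)/s'}\qquad\text{for }k\ge1.\]
\end{cor}

\begin{proof}
The flux exists by Lemma \ref{lem:mixed}. For $y\in\Sigma_k$, the ball $B_{r_k/2}(y)$ misses $B_{r_k/2}(x)$, and $u$ is homogeneous in it. Lemmas \ref{lem:mixed} and \ref{lem:decay} bound the $L^s$ average of $h$ on $\Delta_{r_k/(4K)}(y)$ by $Cm2^{-k\beta}r_k^{1-n}$. Boundedly many of these boundary balls cover $\Sigma_k$.
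\end{proof}

\section{Existence for the \texorpdfstring{$L^1$}{L1} and \texorpdfstring{$L^q$}{Lq} mixed problem}\label{sec:existence}

\subsection{The global estimate for the conormal derivative}

For Lipschitz $\phi$, let $S\phi\in\phi+V$ be given by $\cE(\psi,S\phi)=0$ for all $\psi\in V$. This is the adjoint solution with Dirichlet data $\phi$ on $\cD$ and zero Neumann data on $\cN$. Testing with $(\pm S\phi-\sup_{\pO}|\phi|)^+\in V$ shows that it is bounded. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\pO$.

\begin{prop}\label{prop:max}
For every $x\in\cN$ we have $|S\phi(x)|\lesssim\mathcal M(|\phi|^{s'})(x)^{1/s'}$.
\end{prop}

\begin{proof}
Let $r=\dist(x,\cD)/(4K)$ and $0<\rho<r$. Let $u$ be the energy solution with data $(g,0)$, where $g=1_{\Delta_\rho(x)}/\sigma(\Delta_\rho(x))$. Its flux in $B_{4Kr}(x)$ is $g$, and Corollary \ref{cor:tail} applies with $m=1$. Hence $\partial_\nu u$ exists and equals $g$ on $\cN$. Since $u$ and $\phi-S\phi$ belong to $V$,
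\[\int_{\pO}\phi\,\partial_\nu u=\cE(u,\phi)=\cE(u,\phi-S\phi)=\int_\cN g(\phi-S\phi).\]
Thus $\int_\cN g\,S\phi=-\int_\cD\phi\,\partial_\nu u$. As $\cD\subset\bigcup_{k\ge1}\Sigma_k$, Corollary \ref{cor:tail} gives
\[\Big|\fint_{\Delta_\rho(x)}S\phi\Big|\lesssim\sum_{k\ge1}2^{-k\beta}\Big(r_k^{1-n}\int_{\Sigma_k}|\phi|^{s'}\Big)^{1/s'}\lesssim\mathcal M(|\phi|^{s'})(x)^{1/s'}.\]
Now let $\rho\to0$. By Proposition \ref{prop:standard}(ii), $S\phi$ is continuous at $x$.
\end{proof}

\begin{prop}\label{prop:global}
Let $1<q<s$, and let $u$ be the energy solution with data $(g,f)$. Then $\partial_\nu u$ exists, equals $g$ on $\cN$, and satisfies
\[\|\partial_\nu u\|_q\lesssim\|g\|_{L^q(\cN)}+\|f\|_{\dot L^q_1(\pO)}.\]
\end{prop}

\begin{proof}
Let $\phi$ be Lipschitz. Since $S\phi=\phi$ on $\cD$ and $q'>s'$, Proposition \ref{prop:max} and the maximal theorem give $\|S\phi\|_{q'}\lesssim\|\phi\|_{q'}$. Both $\phi-S\phi$ and $u-w_f$ lie in $V$, so
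\[\cE(u,\phi)=\cE(u,\phi-S\phi)+\cE(w_f,S\phi)=\int_\cN g(\phi-S\phi)+\int_{\pO}S\phi\,\partial_\nu w_f.\]
By Proposition \ref{prop:DtN}, $|\cE(u,\phi)|\lesssim(\|g\|_{L^q(\cN)}+\|f\|_{\dot L^q_1(\pO)})\|\phi\|_{q'}$. So $\partial_\nu u$ exists and obeys the stated bound. Taking $\phi$ supported away from $\overline\cD$ identifies it with $g$ on $\cN$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (a) and (b)}

Both parts end with the same limiting argument. Suppose that $u_j$ are solutions, that $\nabla u_j$ is Cauchy for the norm $\|\tN(\cdot)\|_q$ with $q\ge1$, and that the traces converge in $L^1(\cD)$. By \eqref{eq:strip} and Poincar\'e's inequality, $u_j$ converges in $W^{1,1}(\Omega)$ and in $W^{1,2}_{\rm loc}(\Omega)$. By Fatou's lemma and Lemma \ref{lem:flux}, the limit inherits the nontangential bound, and its trace and flux are the $L^1$ limits of those of $u_j$.

\begin{proof}[Proof of (b)]
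Choose $s>q$ so close to $q$ that \eqref{eq:s} holds. For bounded $g$ and Lipschitz $f$, Propositions \ref{prop:N} and \ref{prop:global} show that the energy solution satisfies
\[\|\tN(\nabla u)\|_q\lesssim\|\partial_\nu u\|_q\lesssim\|g\|_{L^q(\cN)}+\|f\|_{\dot L^q_1(\pO)}.\]
Extend $g_\cD$ to $\pO$ with comparable seminorm. Approximate this extension by Lipschitz functions and $g_\cN$ by bounded functions, and pass to the limit.
\end{proof}

\begin{proof}[Proof of (a)]
Choose $1<q<s$ so close to $1$ that \eqref{eq:s} holds. Let $u$ be the energy solution with data $(g,0)$ or $(0,f)$, where $g$ or $f$ is an atom on $B_r(x)$. Put $h=\partial_\nu u$. Proposition \ref{prop:global} with \eqref{eq:lipgrad}, and Corollary \ref{cor:tail} with H\"older's inequality, give
\[\|h\|_q\lesssim r^{-(n-1)/q'},\qquad\|h\|_{L^q(\Sigma_k)}\lesssim2^{-k\beta}r_k^{-(n-1)/q'}\quad(k\ge1).\]
Since also $\int h=0$, the function $h$ is a molecule in the sense of \cite{CW77}. Explicitly, let $\Delta^k=\Delta_{r_k}(x)$, $h_0=0$, and $h_k=(h-\fint_{\Delta^k}h)1_{\Delta^k}$ for $k\ge1$. Then $h_k=h$ as soon as $\Delta^k=\pO$, and
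\[\Big|\int_{\Delta^k}h\Big|=\Big|\sum_{j\ge k}\int_{\Sigma_j}h\Big|\lesssim2^{-k\beta}.\]
So $h_{k+1}-h_k$ has mean zero, is supported in $\Delta^{k+1}$, and has $L^q$ norm at most $C2^{-k\beta}r_k^{-(n-1)/q'}$. By \eqref{eq:CW}, $\|h\|_{\cH^1(\pO)}\lesssim1$, and Proposition \ref{prop:N} yields $\|\tN(\nabla u)\|_1\lesssim1$.

For general data, sum these solutions over atomic decompositions of $g_\cN$ and $g_\cD$. Atoms of both kinds are uniformly bounded in $L^1$, so the limiting argument applies to the partial sums.
\end{proof}

\section{Uniqueness: proof of Theorem \ref{thm:main} (c)}\label{sec:unique}

Let $u$ be a solution of \eqref{eq:mixed} with zero data. Fix $F\in L^2(\Omega;\R^n)$ with compact support in $\Omega$, and put $v=v_F$. We show that $\int_\Omega F\cdot\nabla u=0$. It follows that $u$ is constant, and then $u=0$ because its trace vanishes on $\cD$. Constants in this section may depend on $F$.

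Near $\pO$, the function $v$ is $L^*$-homogeneous. So for $Y\in\overline\Omega$ close to $\pO$ and small $t$, \eqref{eq:DG} gives
\begin{equation}\label{eq:morrey}
\osc_{T_t(Y)}v\lesssim t^\beta,\qquad\int_{T_t(Y)}|\nabla v|\lesssim t^{n-1+\beta}.
\end{equation}

Let $\eps$ be small, let $\{x_i\}$ be a maximal $\eps$-separated subset of $\pO$, and put $B^i=B_{3\eps}(x_i)$. Choose $\varphi_i\in C_c^\infty(B^i)$ with $|\nabla\varphi_i|\lesssim1/\eps$ and $\sum_i\varphi_i=1$ on $\{\delta\le\eps\}$. For $w\in\{u,v\}$, let $c_i(w)$ be the constant of Proposition \ref{prop:standard}(i) for the ball $B^i$, and set
\[w_\eps=\Big(1-\sum_i\varphi_i\Big)w+\sum_ic_i(w)\varphi_i.\]
The first term is a $W^{1,2}$ function with compact support in $\Omega$. The second is smooth and vanishes on $\cD$, because $c_i(w)=0$ whenever $B^i$ meets $\cD$. Hence $u_\eps\in V$ and $\cE(u,v_\eps)=0$. Moreover, $u_\eps=u$ near the support of $F$. Therefore
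\begin{align*}
\int_\Omega F\cdot\nabla u&=\cE(u_\eps,v)-\cE(u,v_\eps)\\
&=\sum_i\int_\Omega\Big[(v-c_i(v))\,A\nabla u\cdot\nabla\varphi_i-(u-c_i(u))\,A\nabla\varphi_i\cdot\nabla v\Big],
\end{align*}
since the terms containing $A\nabla u\cdot\nabla v$ cancel pointwise.

By \eqref{eq:morrey}, $|v-c_i(v)|\lesssim\eps^\beta$ on $\Omega\cap B^i$. For the other term, \eqref{eq:P} gives
\begin{align*}
\int_{\Omega\cap B^i}|u-c_i(u)||\nabla v|&\lesssim\int_{\Omega\cap KB^i}|\nabla u(Y)|\int_{\Omega\cap B^i}\frac{|\nabla v(X)|}{|X-Y|^{n-1}}\,dX\,dY\\
&\lesssim\eps^\beta\int_{\Omega\cap KB^i}|\nabla u|,
\end{align*}
where we estimated the inner integral by \eqref{eq:morrey} on dyadic shells around $Y$. The balls $KB^i$ have bounded overlap, so by \eqref{eq:strip},
\[\Big|\int_\Omega F\cdot\nabla u\Big|\lesssim\eps^{\beta-1}\int_{\{\delta<3K\eps\}}|\nabla u|\lesssim\eps^\beta\|\tN(\nabla u)\|_1.\]
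Letting $\eps\to0$ completes the proof.\qed

\end{document}
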